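# Stable representation theory in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sam and Snowden described the complex algebraic representations of the infinite rank classical groups as finite length modules over twisted commutative algebras. We extend this description to every characteristic, as an equivalence of derived tensor categories, and show that the equivalence of abelian categories fails in every positive characteristic. We also classify the simple representations and prove that the representation categories are highest weight categories. These results rest on a general theorem: the generic category of any finitely generated polynomial GL-algebra over an infinite field is locally of finite length, and its finite length part is derived equivalent to the category of finite length modules.

## 1. Introduction

### 1.1. Overview

**(1.1.1)** *The groups.* Let $k$ be a field of characteristic $p\ge0$. Put $\mathbf V=\bigcup_d k^d$, and let $\mathbf V_*$ be its restricted dual. Each group $G$ below is the stabilizer of a linear form $\omega\colon U(W)\to k$, where $U$ is a polynomial functor.

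| $G$ | $W$ | $U$ | $\omega$ |
|---|---|---|---|
| $\mathbf{GL}$ | $(\mathbf V,\mathbf V_*)$ | $E_1\otimes E_2$ | the natural pairing |
| $\mathbf O$ | $\mathbf V$ | $\operatorname{Div}^2E$ | the quadratic form $\sum x_{2i-1}x_{2i}$ |
| $\mathbf{Sp}$ | $\mathbf V$ | $\bigwedge^2E$ | $\sum x_{2i-1}\wedge x_{2i}$ |
| $\mathbf{GA}$ | $\mathbf V$ | $E$ | $x_1$ |

Let $\operatorname{Rep}(G)$ be the category of subquotients of finite direct sums of tensor products of the components of $W$. (For $\mathbf{GA}$ these are the polynomial representations.) Put $A=\operatorname{Sym}(U)$. The central equivalences of Sam and Snowden [SS, (3.3.1), (4.3.1), (4.3.2), (5.3.1)] say that, for $k=\mathbf C$, the tensor category $\operatorname{Rep}(G)$ is equivalent to the category $\operatorname{Mod}_A^{\rm f}$ of finite length equivariant $A$-modules.

**(1.1.2)** *Purpose of this paper.* The problem of extending that theory to positive characteristic is posed in [SS, (8.3)]. The proofs there rely on Schur–Weyl duality and on the semi-simplicity of polynomial representations, and neither survives. We give a treatment that uses neither. It applies to all four groups at once and in every characteristic, including the orthogonal group in characteristic 2.

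**(1.1.3)** *Results for the groups.* Let $\lambda$ denote a partition, or a pair of partitions if $G=\mathbf{GL}$. Let $\mathbf S_\lambda$ be the corresponding Schur functor and $\mathbf L_\lambda$ its simple socle.

**Theorem A.** *Let $k$ be algebraically closed, of any characteristic, and let $G$ be one of the four groups.*

(a) *Every object of $\operatorname{Rep}(G)$ has finite length. The socle $V_\lambda$ of $\mathbf L_\lambda(W)$ is simple, and every simple object is isomorphic to exactly one $V_\lambda$.*

(b) *There is an equivalence of tensor triangulated categories*
$$\mathrm D^b(\operatorname{Rep}(G))\simeq \mathrm D^b(\operatorname{Mod}_A^{\rm f}).$$
*If $p=0$, it restricts to an equivalence $\operatorname{Rep}(G)\simeq\operatorname{Mod}^{\rm f}_A$.*

(c) *For finite length objects $F,F'$ of the category $\mathcal V$ of strict polynomial functors,*
$$\operatorname{Ext}^i_{\operatorname{Rep}(G)}(F(W),F'(W))=\operatorname{Ext}^i_{\mathcal V}(F,A\otimes F').$$

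(d) *$\operatorname{Rep}(G)$ is a highest weight category with costandard objects $\mathbf S_\lambda(W)$.*

Part (b) contains the equivalences quoted in (1.1.1). The passage to derived categories cannot be avoided:

**Theorem B.** *Let $k$ be algebraically closed with $p>0$, and let $G$ be $\mathbf{GL}$, $\mathbf O$ or $\mathbf{Sp}$. Every non-zero object of $\operatorname{Rep}(G)$ has infinite injective dimension. In particular, $\operatorname{Rep}(G)$ and $\operatorname{Mod}_A^{\rm f}$ are not equivalent.*

**(1.1.4)** *Results for general tensors.* Most of Theorem A does not require a group. For an arbitrary functor $U$, the role of $\operatorname{Rep}(G)$ is played by the **generic category** $\operatorname{Mod}_K$, the quotient of $\operatorname{Mod}_A$ by the torsion modules.

**Theorem C.** *Let $k$ be an infinite field. Let $U$ be a finite length strict polynomial functor in finitely many variables with $U(0)=0$, and let $A=\operatorname{Sym}(U)$.*

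(a) *Every finitely generated $A$-module has finite length in $\operatorname{Mod}_K$. The simple objects of $\operatorname{Mod}_K$ are in natural bijection with the simple polynomial functors.*

(b) *There are equivalences of tensor triangulated categories*
$$\mathrm D^b(\operatorname{Mod}_K^{\rm f})\simeq\operatorname{Perf}_A\simeq \mathrm D^b(\operatorname{Mod}_A^{\rm f}).$$

(c) *If $p=0$ or $p>n$, the composite restricts to an equivalence between the abelian categories of objects of degree at most $n$.*

### 1.2. Additional results and remarks

**(1.2.1)** *Universal property and specialization.* The universal properties of [SS] are extended to all characteristics in (3.4.2). In (4.4.1) we show that specialization to finite rank is still a left-exact tensor functor given by taking invariants.

**(1.2.2)** *What is not treated.* We do not consider the symmetric group, the fifth family in [SS]; see [Na] and [Ga2] for its modular theory. We also do not compute the characters or the derived specializations of the simple objects.

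### 1.3. Relation to other work

**(1.3.1)** *Characteristic zero.* Besides [SS], the categories $\operatorname{Rep}(G)$ for the classical groups were studied by Dan-Cohen, Penkov and Serganova [DPS]. Their identification with generic categories, by taking the fiber at $\omega$, is due to Nagpal, Sam and Snowden [NSS]. Snowden [Sn] proved the characteristic zero case of Theorem C, in its abelian form, for functors of one variable.

**(1.3.2)** *Positive characteristic.* The closest work is Ganapathy's. In [Ga1] he analyzes the case $U(E)=E$ in detail and notes its relation to $\mathbf{GA}$. He also proves, for any $U$ in one variable, that finitely generated torsion-free modules embed into flat modules. We reprove this embedding theorem along the way, since we need several variables.

In [Ga2] he classifies the simple objects of several other generic categories, using axioms that include local noetherianity. That paper remarks that the modular theory of the infinite rank classical groups appears not to have been developed. It also leaves open whether generic categories of non-noetherian GL-algebras are noetherian or artinian. Theorem C(a) settles this for polynomial GL-algebras.

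For $F'=k$, the right side of Theorem A(c) is, after dualizing, the functor cohomology that Touzé [To] uses to compute the rational cohomology of classical groups of large finite rank.

**(1.3.3)** *Borrowed methods.* The argument in (3.2.4) adapts the shift method of Draisma [Dr], as linearized in [Sn] and [Ga1]; its last step also appears in [Ga2, §2]. The use of a split map to a shift in (3.1.1) is modeled on arguments of Djament [Dj] and Nagpal [Na]. The use of the Nakayama functor follows Gan, Li and Xi [GLX]. Littlewood varieties and complexes come from [SSW] and [SS].

### 1.4. Organization

Section 2 collects background. Section 3 proves Theorem C, and §4 proves Theorems A and B. Section 5 lists some questions.

### 1.5. Notation and conventions

The field $k$ is infinite throughout, and algebraically closed in §4. Abelian categories, and functors between them, are $k$-linear. Tensor categories and tensor functors are symmetric. A superscript $\rm f$ denotes the finite length objects, and $(-)^*$ denotes the linear dual.

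## 2. Preliminaries

### 2.1. Polynomial functors

**(2.1.1)** *The category $\mathcal V$.* Fix $r\ge1$. A **space** is an $r$-tuple of finite dimensional vector spaces. Maps, injections and direct sums of spaces are defined componentwise.

Let $\mathcal V_n$ be the category of strict polynomial functors of total degree $n$ from spaces to arbitrary vector spaces. These are the linear functors on the category with morphism spaces $\operatorname{Div}^n\operatorname{Hom}(E,E')$. As $k$ is infinite, we may treat them as ordinary functors on which maps act polynomially. Let $\mathcal V$ be the category of sums $F=\bigoplus_{n\ge0}F_n$ with $F_n\in\mathcal V_n$. We evaluate functors on infinite dimensional tuples by taking direct limits.

**(2.1.2)** *Standard facts.* We use the following; see [FS, §§2–3], [To] and [Ja, II.A].

(a) The functor $P_E^n=\operatorname{Div}^n\operatorname{Hom}(E,-)$ satisfies $\operatorname{Hom}(P^n_E,F)=F_n(E)$. If all components of $E$ have dimension at least $n$, it is a projective generator of $\mathcal V_n$, and evaluation at $E$ identifies $\mathcal V_n$ with the polynomial representations of $\mathbf{GL}(E)$ of degree $n$. Tensor products of projectives are projective.

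(b) The category $\mathcal V_n^{\rm f}$ is a highest weight category of finite global dimension, semi-simple if $p=0$ or $p>n$. Its weights are the $r$-tuples $\lambda$ of partitions of total size $|\lambda|=n$, under componentwise dominance. The standard, simple and costandard objects are the Weyl functor $\mathbf D_\lambda$, the functor $\mathbf L_\lambda$, and the Schur functor $\mathbf S_\lambda$. We have $\operatorname{End}(\mathbf L_\lambda)=k$. The complex $\operatorname{RHom}(\mathbf D_\lambda,\mathbf S_\mu)$ is $k$ if $\lambda=\mu$ and $0$ otherwise.

(c) Put $(a^*N)(E,E')=N(E\oplus E')$. Then
$$\operatorname{RHom}(F\otimes F',N)=\operatorname{RHom}(F\boxtimes F',a^*N),$$
$$\operatorname{RHom}(N,F\otimes F')=\operatorname{RHom}(a^*N,F\boxtimes F').$$
The Künneth formula holds for external products of finite length functors.

### 2.2. Polynomial GL-algebras

**(2.2.1)** *Modules.* Fix $U\in\mathcal V^{\rm f}$ with $U_0=0$. Let $A=\operatorname{Sym}(U)$, an algebra in $\mathcal V$, and let $\operatorname{Mod}_A$ be its category of modules in $\mathcal V$. We have $\operatorname{RHom}_A(A\otimes F,M)=\operatorname{RHom}_{\mathcal V}(F,M)$.

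By Nakayama's lemma, the finitely generated projective modules are the $A\otimes P$ with $P\in\mathcal V^{\rm f}$ projective. They form a category $\operatorname{proj}_A$ closed under $\otimes_A$. We put $\operatorname{Perf}_A=\mathrm K^b(\operatorname{proj}_A)\subset\mathrm D^b(\operatorname{Mod}_A)$. By (2.1.2)(b), it contains $A\otimes F$, up to isomorphism, for every $F\in\mathcal V^{\rm f}$.

**(2.2.2)** *Flat modules.* Call a module $Y$ **flat** if each $Y(E)$ is a graded free $A(E)$-module. Let $Y^{<n}$ be the submodule generated in degrees less than $n$. If $Y$ is flat and $Y'=Y/Y^{<n}$, then $A\otimes Y'_n\to Y'$ is injective, as one sees by choosing a homogeneous basis of $Y(E)$. In particular, a finitely generated flat module has a finite filtration with graded pieces $A\otimes F$, where $F\in\mathcal V^{\rm f}$.

**(2.2.3)** *The generic category.* A module $M$ is **torsion** if for every $x\in M(E)$ there are a space $E'\supset E$ and a non-zero $a\in A(E')$ with $ax=0$. Let $\mathbf E=(\mathbf V,\dots,\mathbf V)$. The torsion modules form the kernel of the exact tensor functor
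$$M\mapsto\operatorname{Frac}(A(\mathbf E))\otimes_{A(\mathbf E)}M(\mathbf E).$$
Let $T\colon\operatorname{Mod}_A\to\operatorname{Mod}_K$ be the Serre quotient by this kernel. The product $\otimes_A$ induces an exact tensor product on $\operatorname{Mod}_K$.

We write $K\otimes F$ for $T(A\otimes F)$. Let $\mathcal C_n$ be the Serre subcategory generated by the $K\otimes F$ with $F\in\mathcal V^{\rm f}$ of degree at most $n$. Its objects are said to have **degree at most $n$**. We have $\mathcal C_{-1}=0$.

**(2.2.4)** *Shifts.* Given a space $E_0$, put $(\Sigma F)(E)=F(E_0\oplus E)$, graded by the degree in $E$. The functor $\Sigma$ is exact, and $F$ is naturally a summand of $\Sigma F$. If $F$ is homogeneous of degree $n$, then $\Sigma F=F\oplus F^-$ with $F^-$ of degree less than $n$. Writing $\Sigma U=U(E_0)\oplus U\oplus U'$, we get
$$\Sigma A=A(E_0)\otimes A\otimes\operatorname{Sym}(U').\tag{1}$$
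If $M$ is an $A$-module, then $\Sigma M$ is a $\Sigma A$-module, and hence an $A$-module. For $a\in A(E_0)$, the inclusion $M\to\Sigma M$ followed by multiplication by $a$ is a natural map of $A$-modules $\mu_a\colon M\to\Sigma M$.

### 2.3. Finite length modules

**(2.3.1)** *The tensor product and the Nakayama functor.* Following [SS, (2.3.3)], put $M\ast^AN=a_*(M\boxtimes N)$, where $a_*$ is right adjoint to $a^*\colon\operatorname{Mod}_A\to\operatorname{Mod}_{A\boxtimes A}$. The tensor product on $\mathrm D^b(\operatorname{Mod}_A^{\rm f})$ is obtained by applying $\ast^A$ to injective resolutions.

For $X\in\operatorname{proj}_A$, define a module $\nu X$ by
$$(\nu X)_m(E)=\operatorname{Hom}_A(X,A\otimes P^m_E)^*.$$
Then $\operatorname{Hom}_A(M,\nu X)=\operatorname{Hom}_A(X,M)^*$ for all $M$. Indeed, both sides turn colimits into limits, and they agree on the projective generators $A\otimes P_E^m$.

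**(2.3.2) Proposition.** *Every object of $\operatorname{Mod}_A^{\rm f}$ has a finite injective resolution in $\operatorname{Mod}_A^{\rm f}$, and $\nu$ induces a tensor equivalence $\operatorname{Perf}_A\to\mathrm D^b(\operatorname{Mod}_A^{\rm f})$.*

*Proof.* The last formula shows that $\nu X$ is injective and that $\nu$ is fully faithful. If $X$ is generated in degrees at most $n$, then $\nu X$ has finite dimensional values and vanishes in degrees above $n$, so it has finite length.

Take $E$ large. The finite length modules concentrated in degrees at most $n$ are the finite dimensional modules over the endomorphism algebra of $\bigoplus_{m\le n}A\otimes P_E^m$. This algebra is triangular with diagonal blocks $\operatorname{End}(P^m_E)$, so it has finite global dimension. The $\nu(A\otimes P^m_E)$ with $m\le n$ are injective cogenerators of its module category. This proves everything except the compatibility with tensor products.

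For $X,X'\in\operatorname{proj}_A$, the module $\nu X\boxtimes\nu X'$ is the value on $X\boxtimes X'$ of the Nakayama functor of $A\boxtimes A$. Using (2.1.2)(c), we find
$$\operatorname{Hom}_A(M,\nu X\ast^A\nu X')=\operatorname{Hom}_{A\boxtimes A}(X\boxtimes X',a^*M)^*=\operatorname{Hom}_A(X\otimes_AX',M)^*.$$
Thus $\nu X\ast^A\nu X'=\nu(X\otimes_AX')$. The same computation applies to any number of factors and commutes with permuting them. ∎

## 3. The generic category

### 3.1. Extensions by torsion modules

**(3.1.1) Proposition.** *If $N$ is torsion and $F\in\mathcal V$, then $\operatorname{Ext}^i_A(N,A\otimes F)=0$ for all $i\ge0$.*

*Proof.* First suppose that $\mu_a$ vanishes on $N$, for some $E_0$ and some non-zero $a\in A(E_0)$. On $A\otimes F$ the map $\mu_a$ is a split injection of $A$-modules. Indeed, by (1), a retraction is given by a linear form on $A(E_0)$ taking $a$ to 1, the augmentation of $\operatorname{Sym}(U')$, and the projection $\Sigma F\to F$. For a morphism $f\colon N\to(A\otimes F)[i]$ in the derived category, naturality gives $\mu_a\circ f=\Sigma f\circ\mu_a=0$. Hence $f=0$.

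Next we show that every non-zero torsion module $N$ has a non-zero submodule of this kind. Choose non-zero $x\in N(E)$ and $a\in A(E)$ with $ax=0$. Apply the map $E\to E\oplus E$ given by $v\mapsto(v,tv)$. This yields an identity $a(t)x(t)=0$ of polynomials in $t$. The constant term of $x(t)$ is $x$, placed in the first copy of $E$. The leading coefficient $b$ of $a(t)$ is the top degree part of $a$, placed in the second copy.

The element $b$ kills the leading coefficient of $x(t)$. So $bx(t)$ has smaller degree and is still killed by $a(t)$. By induction $b^mx(t)=0$ for some $m$. Taking $E_0$ to be the second copy of $E$, we see that $x$ lies in the submodule $\ker(\mu_{b^m})$.

It follows that any torsion module has a continuous well-ordered filtration whose graded pieces are covered by the first paragraph. Vanishing of $\operatorname{Ext}^i(-,A\otimes F)$ passes to such transfinite extensions, by Eklof's lemma [ET, Lemma 1] and dimension shifting. ∎

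**(3.1.2) Corollary.** *For $M\in\mathrm D^b(\operatorname{Mod}_A)$ and $X\in\operatorname{Perf}_A$, the map $\operatorname{Hom}(M,X)\to\operatorname{Hom}(TM,TX)$ is bijective.*

*Proof.* The category $\mathrm D^b(\operatorname{Mod}_K)$ is the Verdier quotient of $\mathrm D^b(\operatorname{Mod}_A)$ by the complexes with torsion cohomology [Mi, Theorem 3.2]. By (3.1.1), such complexes have no non-zero maps to $X$. ∎

### 3.2. Simple objects

**(3.2.1)** *Littlewood complexes.* Let $P\in\mathcal V_n^{\rm f}$ be projective. The functor $M\mapsto\operatorname{Hom}_{\mathcal V}(P,\bigwedge^iU\otimes M)$ on $\operatorname{Mod}_A$ is represented by an object $\mathcal L^i(P)$ of $\operatorname{proj}_A$. It is enough to see this for $P=P^n_E$, where
$$\mathcal L^i(P^n_E)=A\otimes\bigoplus_{j\ge i}({\textstyle\bigwedge^i}U)_j(E)^*\otimes P_E^{n-j}.$$
Thus $\mathcal L^0(P)=A\otimes P$, and $\mathcal L^i(P)$ is generated in degrees at most $n-i$.

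The Koszul differential on $\bigwedge^\bullet U\otimes M$ makes $\mathcal L^\bullet(P)$ a bounded cochain complex, functorial in $P$. The Koszul complex of $A\otimes F$ resolves $F$. So (3.1.2) gives, for $F\in\mathcal V^{\rm f}$,
$$\operatorname{RHom}(T\mathcal L^\bullet(P),K\otimes F)=\operatorname{Hom}_{\mathcal V}(P,F).\tag{2}$$
Here $\varphi\colon P\to F$ corresponds to the chain map given by $1\otimes\varphi$ in degree 0. Put
$$Z(P)=\mathrm H^0(T\mathcal L^\bullet(P))\subset K\otimes P.$$
This object replaces the space of traceless tensors. The quotient $(K\otimes P)/Z(P)$ lies in $\mathcal C_{n-1}$.

**(3.2.2) Theorem.** *The object $K\otimes\mathbf L_\lambda$ has a simple subobject $V_\lambda$ that is contained in every non-zero subobject. The quotient by $V_\lambda$ lies in $\mathcal C_{|\lambda|-1}$.*

We argue by induction on $|\lambda|$, for all $k$ and $U$ simultaneously. In the next three lemmas we fix $n\ge 0$ and assume the theorem for $|\lambda|<n$. Once the induction is complete, the lemmas hold for all $n$.

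**(3.2.3) Lemma.** (a) *Objects of $\mathcal C_{n-1}$ have finite length, with constituents among the $V_\mu$ with $|\mu|<n$. They can all be built from the $K\otimes F$, with $F\in\mathcal V^{\rm f}$ of degree less than $n$, by repeatedly forming extensions and kernels of surjections.*

(b) *Each object of $\mathcal C_{n-1}$ is isomorphic to $TX$ for some $X\in\operatorname{Perf}_A$ with $\mathrm H^i(k\otimes_AX)=0$ for $i<0$.*

(c) *If $M$ is an $A$-module with $TM\in\mathcal C_{n-1}$, there is a map $M\to Y$ with torsion kernel, where $Y$ is finitely generated and flat.*

*Proof.* Part (a) follows from the known cases of (3.2.2), by induction on degree.

The property in (b) holds for $K\otimes F$. It is preserved by extensions and by kernels of surjections, because (3.1.2) lets us form the relevant cones in $\operatorname{Perf}_A$. So (b) follows from (a).

For (c), choose $X$ as in (b) with $TM\cong TX$. By (3.1.2) this isomorphism comes from a morphism $M\to X$. Put $Y=\operatorname{coker}(X^{-1}\to X^0)$. The induced map $M\to\mathrm H^0(X)\subset Y$ has torsion kernel. For each $E$, the complex $X(E)$ of graded free $A(E)$-modules is the direct sum of a contractible complex and a minimal one. The minimal one vanishes in negative cohomological degrees, by the choice of $X$. Therefore $Y(E)$ is free. ∎

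**(3.2.4) Lemma.** *If $F\in\mathcal V_n$ is simple, then every proper quotient of $K\otimes F$ lies in $\mathcal C_{n-1}$.*

*Proof.* Such a quotient is $TQ$, where $Q=(A\otimes F)/N$ and $N\ne0$. Choose $E_0$ and a non-zero $x\in N(E_0)$, and shift by $E_0$. Write $\Sigma F=F\oplus F^-$.

*Step 1: lowering the degree.* Let $\bar N$ be the image of $\Sigma N$ under the projection $\Sigma A\otimes\Sigma F\to\Sigma A\otimes F$. Its degree $n$ part $\bar N_n$ is a subobject of $A(E_0)\otimes F$. We claim that it is non-zero. Apply the diagonal $E_0\to E_0\oplus E_0$ to $x$ to get an element of $(\Sigma N)(E_0)$. The image of this element in $\bar N_n(E_0)\subset A(E_0)\otimes F(E_0)$ is $x$ itself, which proves the claim.

Since $F$ is simple and $\operatorname{End}(F)=k$, it follows that $\bar N$ contains $a\otimes F$ for some non-zero $a\in A(E_0)$. So $a$ kills
$$(\Sigma A\otimes F)/\bar N=\operatorname{coker}(\Sigma A\otimes F^-\to\Sigma Q).$$

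Let $k'=\operatorname{Frac}A(E_0)$. Let $\tilde A$ and $\tilde Q$ be obtained from $\Sigma A$ and $\Sigma Q$ by applying $k'\otimes_{A(E_0)}-$. As divided powers commute with base change, these are strict polynomial functors over $k'$. By (1),
$$\tilde A=\operatorname{Sym}_{k'}(k'\otimes(U\oplus U')),$$
which is an algebra of the type under consideration. We have just shown that $\tilde Q$ is a quotient of $\tilde A\otimes F^-$.

*Step 2: mapping to a flat module.* Since $F^-$ has degree less than $n$, we may apply (3.2.3)(c) over $k'$. We obtain a flat $\tilde A$-module $Y$ and a map $\tilde Q\to Y$ with torsion kernel. By (1), $Y$ is also flat over $A$.

The composite $Q\to\tilde Q\to Y$ is $A$-linear, and its kernel is a torsion $A$-module. Indeed, suppose $y\in Q(E)$ is in the kernel. Its image in $\tilde Q(E')$ is killed by a non-zero element of $\tilde A(E')$, for some $E'\supset E$. After clearing denominators, its image in $Q(E_0\oplus E')$ is killed by a non-zero element of $A(E_0\oplus E')$.

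*Step 3: conclusion.* Put $Y'=Y/Y^{<n}$, formed over $A$. The composite $A\otimes F\to Q\to Y'$ is $1\otimes\varphi$, for some $\varphi\colon F\to Y'_n$, followed by the injection $A\otimes Y_n'\to Y'$ of (2.2.2). It kills $N$, so $\varphi$ is not injective. As $F$ is simple, $\varphi=0$.

Thus the image of $Q$ lies in $Y^{<n}$. Being finitely generated, it lies in the image of a map $A\otimes F'\to Y$ with $F'\in\mathcal V^{\rm f}$ of degree less than $n$. Hence $TQ$ is a subquotient of $K\otimes F'$. ∎

**(3.2.5) Lemma.** *Let $P\in\mathcal V_n^{\rm f}$ be projective. For $F\in\mathcal V^{\rm f}$ and $M\in\mathcal C_{n-1}$ we have*
$$\operatorname{RHom}(Z(P),K\otimes F)=\operatorname{Hom}_{\mathcal V}(P,F),\qquad\operatorname{RHom}(Z(P),M)=0.$$

*Proof.* By (2) and (3.2.3)(a), $\operatorname{RHom}(T\mathcal L^\bullet(P),M)=0$ for all $M\in\mathcal C_{n-1}$. Suppose that $T\mathcal L^\bullet(P)$ has non-zero cohomology in some positive degree. Let $j$ be the largest such degree and $H$ the cohomology there. Then $H\in\mathcal C_{n-1}$, and truncation gives a non-zero morphism $T\mathcal L^\bullet(P)\to H[-j]$. This is a contradiction. So $T\mathcal L^\bullet(P)$ is quasi-isomorphic to $Z(P)$, and both formulas follow. ∎

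*Proof of Theorem (3.2.2).* Let $|\lambda|=n$, and let $P\to\mathbf L_\lambda$ be a projective cover. Define $V_\lambda$ to be the image of $Z(P)\to K\otimes\mathbf L_\lambda$. It is non-zero by (3.2.5).

Let $M$ be a non-zero subobject of $K\otimes\mathbf L_\lambda$. The quotient by $M$ lies in $\mathcal C_{n-1}$ by (3.2.4), so it receives no non-zero map from $Z(P)$. Hence $V_\lambda\subset M$. In particular $V_\lambda$ is simple, and the case $M=V_\lambda$ gives the last assertion. ∎

**(3.2.6) Corollary.** *We have $\operatorname{Mod}_K^{\rm f}=\bigcup_n\mathcal C_n$, and this category consists of the images of the finitely generated $A$-modules. Every simple object is isomorphic to exactly one $V_\lambda$, and $\operatorname{End}(V_\lambda)=k$.*

*Proof.* The image of a finitely generated module lies in some $\mathcal C_n$, whose objects have finite length by (3.2.3)(a). Conversely, every object of $\operatorname{Mod}_K$ is a directed union of such images, so a finite length object is one of them. The same lemma shows that the $V_\lambda$ exhaust the simple objects. If $P$ is the projective cover of $\mathbf L_\lambda$, then $\operatorname{Hom}(V_\lambda,V_\mu)$ injects into
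$$\operatorname{Hom}(Z(P),K\otimes\mathbf L_\mu)=\operatorname{Hom}(P,\mathbf L_\mu),$$
which is $k$ if $\lambda=\mu$ and 0 otherwise. ∎

This proves Theorem C(a).

### 3.3. The derived category

**(3.3.1) Theorem.** *The functors $T$ and $\nu$ induce tensor equivalences*
$$\mathrm D^b(\operatorname{Mod}_K^{\rm f})\xleftarrow{\ \sim\ }\operatorname{Perf}_A\xrightarrow{\ \sim\ }\mathrm D^b(\operatorname{Mod}_A^{\rm f}).$$
*For $F,F'\in\mathcal V^{\rm f}$ we have $\operatorname{Ext}^i(K\otimes F,K\otimes F')=\operatorname{Ext}^i_{\mathcal V}(F,A\otimes F')$.*

*Proof.* Every object of $\operatorname{Mod}_K$ is the union of its finite length subobjects, so $\mathrm D^b(\operatorname{Mod}^{\rm f}_K)$ is the full subcategory of $\mathrm D^b(\operatorname{Mod}_K)$ on complexes with finite length cohomology. The tensor functor $T$ is fully faithful on $\operatorname{Perf}_A$ by (3.1.2), and its essential image is this subcategory by (3.2.3)(b). The second equivalence is (2.3.2). The last formula follows from (3.1.2) and (2.2.1). ∎

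**(3.3.2) Proposition.** *If $p=0$ or $p>n$, the equivalence identifies $\mathcal C_n$ with the category of finite length $A$-modules concentrated in degrees at most $n$.*

*Proof.* Let $F$ range over the objects of $\mathcal V^{\rm f}$ of degree at most $n$. These are all projective, and $K\otimes F$ corresponds to $\nu(A\otimes F)$. By (3.2.3)(a) and the proof of (2.3.2), the triangulated categories generated by these objects consist of the complexes with cohomology in the two categories in question.

For $|\lambda|\le n$ we have $V_\lambda=Z(\mathbf L_\lambda)$. So (3.2.5) gives $\operatorname{Ext}^{i}(M,K\otimes F)=0$ for $M\in\mathcal C_n$ and $i>0$. Every simple object of $\mathcal C_n$ embeds into some $K\otimes F$. Therefore a complex $X$ with cohomology in $\mathcal C_n$ has $\mathrm H^i(X)=0$ if and only if $\operatorname{Hom}(X,(K\otimes F)[-i])=0$ for all $F$. The same criterion holds on the other side, with $\nu(A\otimes F)$ in place of $K\otimes F$. Hence complexes concentrated in cohomological degree 0 correspond. ∎

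This completes the proof of Theorem C.

### 3.4. The universal property

**(3.4.1)** *Flat objects.* Let $\mathcal F\subset\operatorname{Mod}_K^{\rm f}$ consist of the objects having a finite filtration with graded pieces of the form $K\otimes F$. We need two properties.

(a) Every object of $\operatorname{Mod}_K^{\rm f}$ embeds into an object of $\mathcal F$. This follows from (3.2.3)(c) and (2.2.2).

(b) Every object of $\mathcal F$ is a quotient of some $K\otimes P$, with $P$ projective and with kernel in $\mathcal F$. This is clear for $K\otimes F$. It follows in general by the horseshoe lemma, since $\operatorname{Ext}^1(K\otimes P,-)$ vanishes on $\mathcal F$ by (3.3.1).

**(3.4.2) Theorem.** *Let $\mathcal A$ be an abelian tensor category whose tensor product is exact. Up to isomorphism, the following data correspond bijectively:*

(i) *left-exact tensor functors $\Gamma\colon\operatorname{Mod}_K^{\rm f}\to\mathcal A$ that preserve short exact sequences with terms in $\mathcal F$;*

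(ii) *pairs consisting of an exact tensor functor $\xi\colon\mathcal V^{\rm f}\to\mathcal A$ and a morphism $\eta\colon\xi(U)\to\mathbf 1$.*

*Proof.* Given $\Gamma$, put $\xi(F)=\Gamma(K\otimes F)$, and let $\eta$ be induced by the multiplication $A\otimes U\to A$.

Now let $(\xi,\eta)$ be given. As $\xi$ is exact, it commutes with symmetric powers, so $\eta$ extends uniquely to a multiplicative family of maps $\xi(A_m)\to\mathbf 1$. A morphism $A\otimes P\to A\otimes P'$ is a morphism $P\to\bigoplus_m A_m\otimes P'$, and thus induces $\xi(P)\to\xi(P')$. We obtain a tensor functor $\operatorname{proj}_A\to\mathcal A$, and hence a tensor functor
$$\mathrm D^b(\operatorname{Mod}^{\rm f}_K)\simeq\operatorname{Perf}_A\to\mathrm D^b(\mathcal A).$$
It takes $K\otimes F$ to $\xi(F)$. It therefore takes $\mathcal F$ into $\mathcal A$ and, by (3.2.3)(a), takes $\operatorname{Mod}_K^{\rm f}$ into $\mathrm D^{\ge0}(\mathcal A)$. Its $\mathrm H^0$ is a functor as in (i) that gives back $(\xi,\eta)$.

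Finally, the restriction of any $\Gamma$ to $T(\operatorname{proj}_A)$ is given by the above recipe applied to its pair $(\xi,\eta)$. An isomorphism between two such restrictions extends uniquely to $\mathcal F$ by (3.4.1)(b) and exactness. It then extends uniquely to $\operatorname{Mod}^{\rm f}_K$ by (3.4.1)(a) and left-exactness. By uniqueness, the extension respects tensor products. ∎

*Remark.* When $p=0$, the sequences in (i) split, and $\xi$ amounts to an $r$-tuple of objects of $\mathcal A$. In view of (4.1.4) below, we recover the correspondences of [SS, (3.4.2), (4.4.2), (5.4.2)] for such $\mathcal A$.

## 4. The classical groups and the general affine group

### 4.1. Algebraic representations

**(4.1.1)** *Setting.* Let $k$ be algebraically closed and let $(G,W,U,\omega)$ be as in (1.1.1). Thus $r=2$ for $\mathbf{GL}$ and $r=1$ otherwise. For even $d>0$, let $W_d\subset W$ be $k^d$, or $(k^d,(k^d)^*)$ for $\mathbf{GL}$. Let $G_d\subset\mathbf{GL}(W_d)$ be the stabilizer of the restriction of $\omega$, so that $G=\bigcup G_d$. By (2.1.2)(a), $\operatorname{Rep}(G)$ consists of the subquotients of the $F(W)$ with $F\in\mathcal V^{\rm f}$.

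For a space $E$, define
$$\pi\colon\operatorname{Hom}(E,W_d)\to U(E)^*=\operatorname{Spec}A(E),\qquad\pi(\varphi)=\varphi^*\omega.$$

**(4.1.2) Lemma.** *The map $\pi$ is smooth at every injective $\varphi$. Two injective maps with the same image under $\pi$ differ by an element of $G_d$.*

*Proof.* For $\mathbf{GA}$ the map $\pi$ is linear and surjective. In the other cases, let $b$ be the non-degenerate bilinear pairing attached to $\omega$; for $\mathbf O$ this is the polarization. If $\varphi$ is injective, then $\beta(x,y)=b(\varphi x,\psi y)$ runs over all bilinear forms as $\psi$ varies. The image of the differential of $\pi$ contains $\beta$ for $\mathbf{GL}$, the form $\beta(x,x)$ for $\mathbf O$, and $\beta(x,y)-\beta(y,x)$ for $\mathbf{Sp}$. In every characteristic these exhaust $U(E)^*$.

For $\mathbf O$ and $\mathbf{Sp}$, the second assertion is Witt's extension theorem; see [EKM, Theorem 8.3] for quadratic forms in any characteristic. For $\mathbf{GA}$, and for $\mathbf{GL}$ after making the second components agree, it reduces to the following statement. If $\rho\colon k^d\to Q$ is surjective and $\varphi,\varphi'$ are injections with $\rho\varphi=\rho\varphi'$, then $\varphi'=g\varphi$ for some automorphism $g$ with $\rho g=\rho$.

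To construct $g$, choose an automorphism of $\ker\rho$ carrying $\varphi$ to $\varphi'$ on $\ker(\rho\varphi)$. Choose sections $s,s'$ of $\rho$ such that $s\rho\varphi=\varphi$ and $s'\rho\varphi=\varphi'$ on a complement of $\ker(\rho\varphi)$, and set $gs=s'$. ∎

**(4.1.3)** *The fiber functor.* Take $E=W_d$ in the lemma. It shows that the $\mathbf{GL}(W_d)$-orbit $\Omega_d$ of $\omega$ in $\operatorname{Spec}A(W_d)$ is open, and that the stabilizer scheme is smooth. So the fiber at $\omega$ is an equivalence from equivariant quasi-coherent sheaves on $\Omega_d$ to rational representations of $G_d$. For an $A$-module $M$, put
$$\Phi_d(M)=M(W_d)\otimes_{A(W_d),\omega}k,\qquad\Phi(M)=\varinjlim_d\Phi_d(M).$$
These are exact tensor functors, and $\Phi(A\otimes F)=F(W)$. For $x\in M(E)$ and $\varphi\colon E\to W$, write $[\varphi x]$ for the class of $M(\varphi)x$ in $\Phi(M)$. It depends polynomially on $\varphi\in\operatorname{Hom}(E,W_d)$.

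**(4.1.4) Theorem.** *The functor $\Phi$ induces an equivalence of tensor categories $\operatorname{Mod}_K^{\rm f}\to\operatorname{Rep}(G)$.*

*Proof. The functor kills torsion.* Suppose that $x\in M(W_d)$ is killed by a non-zero $a\in A(W_d)$. Then $[\varphi x]=0$ for all $\varphi\in\operatorname{End}(W_d)$ with $a(\varphi^*\omega)\ne0$. Such $\varphi$ are dense, so the same holds for $\varphi=1$. Thus $\Phi$ induces an exact tensor functor on $\operatorname{Mod}_K$. By (3.2.6) it takes $\operatorname{Mod}_K^{\rm f}$ into $\operatorname{Rep}(G)$.

*It is faithful.* We must show that $\Phi(V_\lambda)\ne0$. Let $n=|\lambda|$. Choose a diagonal cocharacter of some $G_d$ whose weights on $W$ are at most 1, and whose weight 1 space $Y$ has all components of dimension at least $n$. Its weights on $\Phi(M)$, for $M\in\mathcal C_{n-1}$, are less than $n$. The non-zero subspace $\mathbf L_\lambda(Y)$ of $\mathbf L_\lambda(W)$ has weight $n$, so it lies in $\Phi(V_\lambda)$ by (3.2.2).

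*It is surjective on subobjects.* Let $M$ be an $A$-module and let $R\subset\Phi(M)$ be $G$-stable. Define
$$N(E)=\{x\in M(E):[\varphi x]\in R\text{ for all }\varphi\colon E\to W\}.$$
This is a submodule of $M$, and $\Phi(N)\subset R$.

For the reverse inclusion, let $R_d\subset\Phi_d(M)$ be the inverse image of $R$. It is the fiber of an equivariant subsheaf, over $\Omega_d$, of the sheaf defined by $M(W_d)$. Let $N'\subset M(W_d)$ consist of the elements whose restriction to $\Omega_d$ lies in this subsheaf. Then $N'$ is $\mathbf{GL}(W_d)$-stable and maps onto $R_d$.

Let $x\in N'$, let $d'\ge d$, and let $\iota\colon W_d\to W_{d'}$ be the inclusion. The injective maps $\varphi\colon W_d\to W_{d'}$ with $\varphi^*\omega\in\Omega_d$ form a non-empty open set. By (4.1.2), each has the form $g\iota h$ with $g\in G_{d'}$ and $h\in\mathbf{GL}(W_d)$. For such $\varphi$ we have $[\varphi x]=g[\iota hx]\in R$. By density, $[\varphi x]\in R$ for all $\varphi$. Hence $N'\subset N(W_d)$. As $d$ was arbitrary, $\Phi(N)=R$.

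*Conclusion.* Every subquotient of $F(W)$ is now in the essential image. Let $M,M'\in\operatorname{Mod}^{\rm f}_K$. The graph of a $G$-map $\Phi(M)\to\Phi(M')$ is $\Phi(N)$ for some $N\subset M\oplus M'$. The projection $N\to M$ is an isomorphism, as $\Phi$ is exact and faithful. So $\Phi$ is full. ∎

Parts (a)–(c) of Theorem A follow from this theorem and §3. From now on we identify $\operatorname{Mod}_K^{\rm f}$ with $\operatorname{Rep}(G)$.

*Remark.* The proof shows that $V_\lambda$ is the subrepresentation of $\mathbf L_\lambda(W)$ generated by $\mathbf L_\lambda(Y)$. The equivalence of Theorem A(b) takes $M$ to a complex whose degree $m$ part has value $\operatorname{RHom}_G(M,\operatorname{Div}^m\operatorname{Hom}(E,W))^*$ at $E$. Over $\mathbf C$ this is the functor $\Psi$ of [SS, (3.3.2), (4.3.3)].

### 4.2. The highest weight structure

**(4.2.1)** *Littlewood varieties.* Let $B_d(E)$ be the coordinate ring of $\operatorname{Hom}(E,W_d)$. The map $\pi$ makes $B_d$ an $A$-algebra. Put $C_d=B_d/UB_d$, so that $C_d(E)$ is the coordinate ring of the **Littlewood variety** $\pi^{-1}(0)$.

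A linear form $\ell$ on $M(W_d)$ corresponds to the morphism $M\to B_d$ of $\mathcal V$ that takes $x$ to the function $\varphi\mapsto\ell(M(\varphi)x)$. This morphism is $A$-linear exactly when $\ell$ factors through $\Phi_d(M)$. Hence
$$\operatorname{Hom}_A(M,B_d)=\Phi_d(M)^*.\tag{3}$$

**(4.2.2) Proposition.** *Fix $n$. For $d\gg0$, the degree $n$ part of $C_d$ has a filtration whose graded pieces are Schur functors.*

*Proof.* By (2.1.2)(a), we may evaluate on one space $E$ whose components all have dimension $e\ge n$. Put $X=\pi^{-1}(0)$, and let $X^\circ\subset X$ be the locus of injective maps. The scheme $X$ is cut out by $c=\dim U(E)$ equations, and $X^\circ$ is smooth of codimension $c$ by (4.1.2). The non-injective maps have codimension $d-e+1$ in $\operatorname{Hom}(E,W_d)$. So for $d\gg0$, the scheme $X$ is a complete intersection in which $X\setminus X^\circ$ has codimension at least 2. As $X$ is Cohen–Macaulay, $C_d(E)=\mathrm H^0(X^\circ,\mathcal O)$.

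Let $\mathrm{IG}$ be the variety of subspaces of $W_d$ that are isomorphic to $E$ and on which $\omega$ vanishes. Let $\mathcal R$ be the tautological tuple of bundles, and let $\tilde X$ be the total space of $\operatorname{Hom}(E,\mathcal R)$. We have maps $X^\circ\to\tilde X\to X$, the first of which is a dense open immersion. Therefore
$$C_d(E)=\mathrm H^0(\tilde X,\mathcal O)=\mathrm H^0\big(\mathrm{IG},\operatorname{Sym}(\operatorname{Hom}(E,\mathcal R)^*)\big).$$
The Cauchy filtration [ABW, Theorem III.1.4] of the $n$th symmetric power has graded pieces $\mathbf S_\mu(E)\otimes\mathbf S_\mu(\mathcal R^*)$, for $|\mu|=n$.

For $d\gg0$, the variety $\mathrm{IG}$ is a partial flag variety of $\mathbf{GL}(d)$, $\mathbf{SO}(d)$, $\mathbf{Sp}(d)$ or $\mathbf{GL}(d-1)$, in the four cases respectively. The bundle $\mathbf S_\mu(\mathcal R^*)$ is the derived direct image of a dominant line bundle on the full flag variety. Dominant line bundles have no higher cohomology, by Kempf's theorem [Ja, II.4.5]. So $C_d(E)_n$ has a filtration with graded pieces $\mathbf S_\mu(E)\otimes\mathrm H^0(\mathrm{IG},\mathbf S_\mu(\mathcal R^*))$. ∎

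**(4.2.3)** *Standard objects.* Let $P_\bullet\to\mathbf D_\lambda$ be a finite projective resolution in $\mathcal V^{\rm f}_{|\lambda|}$. Put
$$\Delta(\lambda)=\mathrm H_0(Z(P_\bullet)),\qquad\nabla(\lambda)=\mathbf S_\lambda(W).$$

**Proposition.** *The complex $Z(P_\bullet)$ is a resolution of $\Delta(\lambda)$. For $F\in\mathcal V^{\rm f}$ we have*
$$\operatorname{Ext}^i_G(\Delta(\lambda),F(W))=\operatorname{Ext}^i_{\mathcal V}(\mathbf D_\lambda,F).$$

*Proof.* The representation $Z(P)$ is the direct limit of the kernels of $\Phi_d\mathcal L^0(P)\to\Phi_d\mathcal L^1(P)$. By (3) and the definition of $\mathcal L^\bullet$, the dual of this kernel is
$$\operatorname{coker}\big(\operatorname{Hom}(P,U\otimes B_d)\to\operatorname{Hom}(P,B_d)\big)=\operatorname{Hom}(P,C_d),$$
naturally in $P$. So $\mathrm H_i(Z(P_\bullet))=\varinjlim_d\operatorname{Ext}^i_{\mathcal V}(\mathbf D_\lambda,C_d)^*$. This vanishes for $i>0$, by (4.2.2) and (2.1.2)(b). By (3.2.5), the groups $\operatorname{Ext}^i_G(\Delta(\lambda),F(W))$ are then computed by the complex $\operatorname{Hom}(P_\bullet,F)$. ∎

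**(4.2.4)** Write $\mu<\lambda$ if $|\mu|<|\lambda|$, or if $|\mu|=|\lambda|$ and $\mu$ is strictly below $\lambda$ in the order of (2.1.2)(b). Each $\lambda$ has finitely many predecessors. The following is the precise form of Theorem A(d); in the language of [BS], the highest weight category is lower finite.

**Theorem.** (a) *The complex $\operatorname{RHom}_G(\Delta(\lambda),\nabla(\mu))$ is $k$ if $\lambda=\mu$ and $0$ otherwise.*

(b) *Both $\Delta(\lambda)$ and $\nabla(\lambda)$ have $V_\lambda$ as a constituent exactly once. Their other constituents $V_\mu$ have $\mu<\lambda$.*

(c) *In the Serre subcategory generated by the $V_\mu$ with $\mu\not>\lambda$, the object $\Delta(\lambda)$ is the projective cover of $V_\lambda$, and $\nabla(\lambda)$ is its injective envelope.*

*Proof.* Part (a) follows from (4.2.3) and (2.1.2)(b).

Let $n=|\lambda|$. For $F\in\mathcal V_n^{\rm f}$ and $|\mu|=n$, Theorem (3.2.2) gives $[F(W):V_\mu]=[F:\mathbf L_\mu]$. This proves (b) for $\nabla(\lambda)$. As $P(W)/Z(P)$ lies in $\mathcal C_{n-1}$, we also have $[Z(P_i):V_\mu]=[P_i:\mathbf L_\mu]$. Taking the alternating sum gives $[\Delta(\lambda):V_\mu]=[\mathbf D_\lambda:\mathbf L_\mu]$. Since $\Delta(\lambda)\in\mathcal C_n$, this proves (b).

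The cokernel of $V_\mu\subset\mathbf L_\mu(W)\subset\nabla(\mu)$ has only constituents below $\mu$. By (a) and induction on $\mu$, it follows that
$$\operatorname{RHom}(\Delta(\lambda),V_\mu)=\operatorname{RHom}(\Delta(\lambda),\nabla(\mu))\qquad\text{for }\mu\not>\lambda.$$
This proves (c) for $\Delta(\lambda)$. In particular, each $\Delta(\mu)$ surjects onto $V_\mu$, and the kernel has only constituents below $\mu$. The same induction now gives $\operatorname{RHom}(V_\mu,\nabla(\lambda))=\operatorname{RHom}(\Delta(\mu),\nabla(\lambda))$ for $\mu\not>\lambda$, which proves (c) for $\nabla(\lambda)$. ∎

### 4.3. (Lack of) injectives

In this subsection $p>0$ and $G\ne\mathbf{GA}$. For $q=p^j$ with $j\ge1$, let $I^{(j)}$ be the $j$th Frobenius twist functor $E\mapsto E^{(j)}$. It is additive and has degree $q$. Let $\Theta_q\in\mathcal V$ be $E_1^{(j)}\otimes E_2^{(j)}$ for $\mathbf{GL}$, and $E^{(j)}\otimes E^{(j)}$ otherwise.

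**(4.3.1) Lemma.** *We have $\operatorname{Ext}_{\mathcal V}^{2q-2}(\Theta_q,A)\ne0$.*

*Proof.* For finite length functors $F,F'$ of one variable, Yoneda's lemma gives
$$\operatorname{Hom}(F\boxtimes F',\operatorname{Sym}(E_1\otimes E_2))=\operatorname{Hom}(F,F'^\vee),$$
where $F'^\vee(E)=F'(E^*)^*$. Taking projective resolutions of $F$ and $F'$ gives the same identity for Ext groups. The functor $I^{(j)}$ is self-dual. So for $\mathbf{GL}$ the group in question is $\operatorname{Ext}^{2q-2}(I^{(j)},I^{(j)})$. By [FS, Theorem 4.5], $\operatorname{Ext}^s(I^{(j)},I^{(j)})$ is one-dimensional for every even $s$ with $0\le s<2q$.

For $\mathbf O$ and $\mathbf{Sp}$, the functor $E_1\otimes E_2$ is a summand of $a^*U$, so $\operatorname{Sym}(E_1\otimes E_2)$ is a summand of $a^*A$. The result follows from the previous case and (2.1.2)(c). ∎

**(4.3.2)** *Proof of Theorem B.* Let $M\ne0$. Write $M\cong TX$ with $X\in\operatorname{Perf}_A$, and put $\bar X=k\otimes_AX$. Filtering the terms of $X$ by the degrees of their generators gives a finite filtration of $X$ with graded pieces $A\otimes\bar X_s$. Here $\bar X_s$ is the part of $\bar X$ of polynomial degree $s$.

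Since $M\ne0$, some $\bar X_s$ is not acyclic. Let $m$ be the least such $s$, and choose $i$ with $\mathrm H^i(\bar X_m)\ne0$. Let $P$ be a projective generator of $\mathcal V_m^{\rm f}$. Take $q$ larger than every polynomial degree occurring in $\bar X$. By (2.1.2)(c),
$$\operatorname{RHom}_{\mathcal V}(P\otimes\Theta_q,A\otimes\bar X_s)=\operatorname{RHom}(a^*P\otimes a^*\Theta_q,A\boxtimes\bar X_s).$$

The degrees of $a^*\Theta_q$ in the second argument are multiples of $q$, so only its summand $\Theta_q\boxtimes k$ contributes. For $s>m$ the complex therefore vanishes, since $P$ has degree $m$. For $s<m$ it vanishes because $\bar X_s$ is acyclic. For $s=m$, only the summand $k\boxtimes P$ of $a^*P$ contributes. By (3.1.2) and the Künneth formula,
$$\operatorname{RHom}_G((P\otimes\Theta_q)(W),M)=\operatorname{RHom}_{\mathcal V}(\Theta_q,A)\otimes\operatorname{Hom}(P,\bar X_m).$$

By (4.3.1), this has non-zero cohomology in degree $i+2q-2$. As $q$ can be arbitrarily large, $M$ has infinite injective dimension. All objects of $\operatorname{Mod}_A^{\rm f}$ have finite injective dimension by (2.3.2), so the two categories are not equivalent. ∎

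### 4.4. Specialization

**(4.4.1)** We return to arbitrary $p$ and $G$. Apply (3.4.2) to the functor $F\mapsto F(W_d)$ and the form $\omega$. We obtain a left-exact tensor functor
$$\Gamma_d\colon\operatorname{Rep}(G)\to\operatorname{Rep}(G_d).$$
Write $W=W_d\oplus W'$, where $W'$ is spanned by the remaining basis vectors. Let $H_d\subset G$ be the subgroup that fixes $W_d$ pointwise and preserves $W'$.

**Proposition.** *There is a natural isomorphism $\Gamma_d(M)=M^{H_d}$.*

*Proof.* If $M\cong TX$, then $\Gamma_d(M)=\Phi_d(\mathrm H^0X)$ by construction. This maps naturally to $\Phi(\mathrm H^0X)=M$, with image in $M^{H_d}$.

If $F'_0=0$, then $F'(W')$ has no non-zero $H_d$-invariants. For the classical groups this is Theorem A(c), applied to $H_d\cong G$. For $\mathbf{GA}$ it holds because $H_d$ contains the diagonal torus of $W'$. Decomposing $F(W_d\oplus W')$ by degree in $W'$, we get $F(W)^{H_d}=F(W_d)$.

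So the natural map is an isomorphism for $M=F(W)$. Since $\Gamma_d$ is exact on $\mathcal F$ and invariants are left-exact, it is an isomorphism on $\mathcal F$. The general case follows from (3.4.1)(a) and left-exactness. ∎

## 5. Questions and problems

**(5.1)** *Decomposition numbers.* The proof of (4.2.4) shows that $[\nabla(\lambda):V_\mu]$ is a decomposition number of $\mathcal V$ when $|\mu|=|\lambda|$. What is it when $|\mu|<|\lambda|$?

**(5.2)** *Orthogonal–symplectic duality.* The equivalence $\operatorname{Rep}(\mathbf O)\simeq\operatorname{Rep}(\mathbf{Sp})$ of [SS] uses transposition of partitions, which is not available as an exact equivalence of $\mathcal V$ when $p>0$. Are the two derived categories equivalent?

**(5.3)** *Other tensors.* For which $U$ is $\operatorname{Mod}_K^{\rm f}$ a highest weight category? The proof of (4.2.4) applies whenever the complexes $Z(P_\bullet)$ of (4.2.3) have no higher homology.

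## References

[ABW] K. Akin, D. Buchsbaum, J. Weyman, Schur functors and Schur complexes, *Adv. Math.* **44** (1982), 207–278.

[BS] J. Brundan, C. Stroppel, Semi-infinite highest weight categories, arXiv:1808.08022.

[DPS] E. Dan-Cohen, I. Penkov, V. Serganova, A Koszul category of representations of finitary Lie algebras, arXiv:1105.3407.

[Dj] A. Djament, Des propriétés de finitude des foncteurs polynomiaux, *Fund. Math.* **233** (2016).

[Dr] J. Draisma, Topological Noetherianity of polynomial functors, *J. Amer. Math. Soc.* **32** (2019).

[EKM] R. Elman, N. Karpenko, A. Merkurjev, *The Algebraic and Geometric Theory of Quadratic Forms*, Amer. Math. Soc., 2008.

[ET] P. Eklof, J. Trlifaj, How to make Ext vanish, *Bull. London Math. Soc.* **33** (2001), 41–51.

[FS] E. Friedlander, A. Suslin, Cohomology of finite group schemes over a field, *Invent. Math.* **127** (1997), 209–270.

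[GLX] W. L. Gan, L. Li, C. Xi, An application of Nakayama functor in representation stability theory, arXiv:1710.05493.

[Ga1] K. Ganapathy, GL-algebras in positive characteristic II: the polynomial ring, arXiv:2407.13604.

[Ga2] K. Ganapathy, Axiomatics for generic categories in positive characteristic, arXiv:2609.00302.

[Ja] J. C. Jantzen, *Representations of Algebraic Groups*, second edition, Amer. Math. Soc., 2003.

[Mi] J. Miyachi, Localization of triangulated categories and derived categories, *J. Algebra* **141** (1991), 463–483.

[Na] R. Nagpal, VI-modules in non-describing characteristic, Part I, *Algebra Number Theory* **13** (2019); Part II, *J. Reine Angew. Math.* **781** (2021).

[NSS] R. Nagpal, S. Sam, A. Snowden, Noetherianity of some degree two twisted commutative algebras, arXiv:1501.06925.

[SS] S. Sam, A. Snowden, Stability patterns in representation theory, arXiv:1302.5859.

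[SSW] S. Sam, A. Snowden, J. Weyman, Homology of Littlewood complexes, *Selecta Math.* **19** (2013), 655–698.

[Sn] A. Snowden, Stable representation theory: beyond the classical groups, arXiv:2109.11702.

[To] A. Touzé, Cohomology of classical algebraic groups from the functorial viewpoint, arXiv:0902.4459.
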